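\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathcal N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\large\bf COUNTING NEWFORMS OF WEIGHT ONE\\ BY ADDING THEM UP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{1. Introduction}

The formulas that count cusp forms of weight two or more have no
counterpart in weight one, where even the order of magnitude of the
dimension is unknown. Let $q$ be a prime, let
$\chi=\left(\frac{\cdot}{q}\right)$, and write $S_1(q)$ for the space of
holomorphic cusp forms of weight one, level $q$ and character $\chi$.
This space is zero if $\chi$ is even, so we take $q\equiv3\pmod 4$
throughout. Hecke's theta series span a subspace of dimension $(h-1)/2$,
where $h=q^{1/2+o(1)}$ is the class number of $\Q(\sqrt{-q})$, and they
are expected to account for nearly all of $S_1(q)$. The first upper bound
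to save a power over the trivial $O(q)$ was found by Duke \cite{D}. Our
purpose is to give a simpler proof of it.

\medskip\noindent
{\bf Theorem 1.} {\sl There is an absolute constant $C$ such that, for
every prime $q$,
\[
\dim S_1(q)\le C\,q^{11/12}\log^4q .
\]}

Duke's proof has four components. A large sieve inequality is obtained
from a duality principle and a lattice point count. The Petersson norm of
a newform is estimated through the functional equation of its
Rankin--Selberg convolution. The newforms are sorted by the projective
images of their Galois representations, following Serre \cite{Se}, and
separate identities are found for the coefficients of octahedral and of
icosahedral forms. Finally, the dihedral forms are identified with theta
series and counted by a bound for $h$. The method was extended to
composite levels by Wong \cite{W} and is expounded by Trotabas \cite{T}.
Michel and Venkatesh \cite{MV} lowered the exponent to $6/7+\e$; they keep
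the division into types and bring in the Kuznetsov formula and bounds for
Kloosterman sums.

None of these four components is needed below. We work with a single cusp
form, the sum $F$ of all the normalized newforms. Its first coefficient is
$D=\dim S_1(q)$. Because its coefficients are rational, an elementary
inequality for roots of unity shows that for every prime $p\ne q$ one of
the coefficients at $p^2,p^4,\dots,p^{12}$ is $\gg D$ in absolute value.
This makes $\langle F,F\rangle$ large in proportion to $D^2$, whereas by
orthogonality it is a sum of only $D$ terms $\langle f,f\rangle$. The
analysis consists of Parseval's formula on two strips.

The idea of setting orthogonality against a linear constraint on the
coefficients at $p^2,\dots,p^{12}$ is Duke's, and the integration over a
strip is a device that he attributes to Iwaniec. The form $F$ itself is the
familiar trace form. What appears to be new is inequality (8), which holds
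for the whole space and so removes the division into types, together with
the observation that $F$ is the only form to which a mean value estimate
need be applied.

We quote standard facts about newforms, Chebyshev's bound for $\pi(X)$, and
the mean square of the divisor function. Of the Deligne--Serre theorem we
use only that the roots of the Hecke polynomials are roots of unity. The
proof of Theorem~1 occupies Sections 2--4. Section~5 is a supplement, which
shows that at the cost of a factor $q^\e$ one can do without the
Deligne--Serre theorem altogether.

\subsection*{2. The Petersson norm and two strips}

For $g(z)=\sum_{n\ge1}a_g(n)e^{2\pi inz}$ in $S_1(q)$ and $z=x+iy$, the
function $u_g(z)=y|g(z)|^2$ is invariant under $\Gamma_0(q)$. With
$d\nu=y^{-2}dx\,dy$, put
\[
\langle g,g\rangle=\int_{\Gamma_0(q)\backslash\mathbf H}u_g\,d\nu,
\qquad
A_g(X)=\sum_{n\le X}|a_g(n)|^2 .
\]
We recall the following from the theory of newforms (\cite{L},
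\cite[\S4.6]{M}). Since $\chi$ is primitive, the set $\NN$ of normalized
newforms is an orthogonal basis of $S_1(q)$. Each $f\in\NN$ satisfies
\begin{equation}
\sum_{n\ge1}a_f(n)n^{-s}=\prod_p\bigl(1-a_f(p)p^{-s}+\chi(p)p^{-2s}\bigr)^{-1},
\qquad |a_f(q)|=1 .
\tag{1}
\end{equation}
The Fricke involution $Wz=-1/(qz)$ acts by
$f(Wz)=\eta\sqrt q\,z\,\overline{f(-\bar z)}$, where $\eta$ is a constant
of modulus one. In particular
\begin{equation}
u_f(Wz)=u_f(-\bar z).
\tag{2}
\end{equation}

\medskip\noindent
{\bf Proposition 1.} {\sl
{\rm(a)} Every $g\in S_1(q)$ satisfies $A_g(q)\ll\langle g,g\rangle$, the
constant being absolute.

\smallskip\noindent
{\rm(b)} Every $f\in\NN$ satisfies
\[
\langle f,f\rangle\le2\int_0^\infty A_f(2qt)\,e^{-4\pi t}\,\frac{dt}{t}.
\]}

\noindent
{\bf Proof:} Let $\Pi(Y)$ be the strip $0\le x<1$, $y>Y$. Parseval's
formula in $x$ gives
\begin{equation}
\int_{\Pi(Y)}u_g\,d\nu
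=\sum_{n\ge1}|a_g(n)|^2\int_{nY}^\infty e^{-4\pi t}\,\frac{dt}{t}
=\int_0^\infty A_g(t/Y)\,e^{-4\pi t}\,\frac{dt}{t}.
\tag{3}
\end{equation}

(a) If $\gamma\in\Gamma_0(q)$ does not act as a translation, its lower left
entry has absolute value at least $q$, and so
$\operatorname{Im}\gamma z\le1/(q^2y)$. Hence no two points of $\Pi(1/q)$
are equivalent, and (3) gives
\[
\langle g,g\rangle\ge\int_{\Pi(1/q)}u_g\,d\nu
\ge A_g(q)\int_1^\infty e^{-4\pi t}\,\frac{dt}{t}.
\]

(b) Let $\Omega$ be the usual fundamental domain of $SL_2(\mathbf Z)$; it
lies in $|x|\le1/2$, $y>1/2$. As $q$ is prime, a fundamental domain of
$\Gamma_0(q)$ is formed by $\Omega$ and its images under
$z\mapsto-1/(z+j)$ for $0\le j<q$. These images are the sets $W\Omega_j$,
where $\Omega_j=(\Omega+j)/q$. The $\Omega_j$ lie side by side in a
vertical strip of width one, above the line $y=1/(2q)$. Using (2) and the
periodicity of $u_f$, we get
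\[
\langle f,f\rangle
=\int_\Omega u_f\,d\nu+\sum_{j=0}^{q-1}\int_{\Omega_j}u_f(-\bar z)\,d\nu
\le2\int_{\Pi(1/(2q))}u_f\,d\nu ,
\]
and we apply (3). $\Box$

\subsection*{3. Consequences of rationality and roots of unity}

Put
\[
F=\sum_{f\in\NN}f,\qquad D=\#\NN=\dim S_1(q).
\]
We need two arithmetic facts. The first is classical: the $a_f(n)$ are
algebraic integers and, $\chi$ being rational, the action of
${\rm Gal}(\overline\Q/\Q)$ on coefficients permutes $\NN$
\cite[Proposition 2.7]{DS}. Thus
\begin{equation}
a_F(n)\in\Q\qquad(n\ge1).
\tag{4}
\end{equation}
The second is due to Deligne and Serre \cite[Th\'eor\`eme 4.1]{DS}: for
$f\in\NN$ and every prime $p\ne q$,
\begin{equation}
\text{the roots $\alpha,\beta$ of $X^2-a_f(p)X+\chi(p)$ are roots of unity.}
\tag{5}
\end{equation}
By (1) these roots determine the coefficients at powers of $p$:
\begin{equation}
a_f(p^k)=\alpha^k+\alpha^{k-1}\beta+\dots+\beta^k .
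\tag{6}
\end{equation}

\medskip\noindent
{\bf Proposition 2.} {\sl
{\rm(a)} For $f\in\NN$ we have, with an absolute constant,
\begin{equation}
\langle f,f\rangle\ll q\log^3q .
\tag{7}
\end{equation}
{\rm(b)} For every prime $p\ne q$,
\begin{equation}
\chi(p)\bigl(7a_F(p^2)-2a_F(p^6)-2a_F(p^{10})\bigr)
+2a_F(p^8)+2a_F(p^{12})\ \ge\ D .
\tag{8}
\end{equation}}

For an algebraic number $\xi$ let $M(\xi)$ be the mean of its conjugates.
It equals ${\rm Tr}_{K/\Q}(\xi)/[K:\Q]$ for any number field $K$ containing
$\xi$. Hence $M$ is $\Q$-linear and fixes the rational numbers. Part (b)
rests on the following inequality.

\medskip\noindent
{\bf Lemma 1.} {\sl Let $R(X)=7X+2X^4+2X^6$. Then $M(R(\zeta))\ge-3$ for
every root of unity $\zeta$.}

\medskip\noindent
{\bf Proof:} A root of unity of order $n$ has mean $\mu(n)/\varphi(n)$.
This is $-1$ for $n=2$ and at least $-1/2$ otherwise. Let $m$ be the order
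of $\zeta$.

If $m$ has a prime factor $\ge5$, then so do the orders of $\zeta^4$ and
$\zeta^6$. All three means are then at least $-1/4$, and
$M(R(\zeta))\ge-11/4$.

If $m$ is not squarefree, then $M(\zeta)=0$. The numbers $\zeta^4$ and
$\zeta^6$ cannot both be $-1$, so $M(R(\zeta))\ge-2-1=-3$.

There remain $m=1,2,3,6$, for which
$M(R(\zeta))=11,\,-3,\,-\frac52,\,\frac92$. $\Box$

\medskip\noindent
{\bf Proof of Proposition 2:} (a) By (1), (5) and (6) we have
$|a_f(n)|\le\tau(n)$, the number of divisors of $n$. Therefore
$A_f(X)\le\sum_{n\le X}\tau(n)^2\ll X\log^3(X+2)$ for all $X>0$, and
Proposition~1(b) gives
\[
\langle f,f\rangle\ll q\int_0^\infty\log^3(2qt+2)\,e^{-4\pi t}\,dt
\ll q\log^3q .
\]

(b) For $f\in\NN$ let $b_f$ be the left side of (8) with $f$ in place of
$F$, and put $\zeta=\alpha/\beta$. Since $\alpha\beta=\chi(p)=\pm1$,
formula (6) shows that
\[
s_k:=\chi(p)^ka_f(p^{2k})=\sum_{j=-k}^k\zeta^j .
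\]
Consequently
\begin{equation}
b_f=7s_1+2(s_4-s_3)+2(s_6-s_5)=7+R(\zeta)+R(\zeta^{-1}).
\tag{9}
\end{equation}
By (5) and Lemma~1, $M(b_f)\ge7-3-3=1$. The left side of (8) is
$\sum_fb_f$, which is rational by (4). Hence
\[
\sum_{f\in\NN}b_f=M\Bigl(\sum_{f\in\NN}b_f\Bigr)
=\sum_{f\in\NN}M(b_f)\ge D .\qquad\Box
\]

\subsection*{4. Counting the newforms}

We can now prove Theorem~1. Cauchy's inequality applied to (8) gives
\[
D^2\le65\sum_{k=1}^6|a_F(p^{2k})|^2\qquad(p\ne q).
\]
Add these inequalities over the primes $p\le q^{1/12}$. The integers
$p^{2k}$ that occur are distinct and at most $q$. So, by Proposition~1(a)
and the orthogonality of the newforms,
\begin{equation}
D^2\,\pi(q^{1/12})\le65\,A_F(q)\ll\langle F,F\rangle
=\sum_{f\in\NN}\langle f,f\rangle .
\tag{10}
\end{equation}
By (7) the right side is $\ll Dq\log^3q$. For $q\ge2^{12}$ Chebyshev's
bound gives $\pi(q^{1/12})\gg q^{1/12}/\log q$, and therefore
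\[
D\ll q^{11/12}\log^4q .
\]
All the constants are absolute, and the finitely many $q<2^{12}$ are
covered by enlarging the last one. $\Box$

\subsection*{5. Supplement: doing without Galois representations}

Nothing in this section is needed for Theorem~1. We show that the bound
$D\ll_\e q^{11/12+\e}$ can be proved without (5). It is enough to recover
(8), and to recover (7) with $q^\e$ in place of $\log^3q$, for then (10)
applies as before.

For (8) integrality suffices. (A related use of integrality, set against
the moments of the Sato--Tate measure, appears in Sarnak \cite{Sa}.) We
need Siegel's theorem \cite{Si} that $M(w)\ge3/2$ for every totally
positive algebraic integer $w\ne1$. If $\zeta=\alpha/\beta$ is a root of
unity, then $M(b_f)\ge1$ as above. Suppose that it is not, and put
$w_k=\zeta^k+\zeta^{-k}+2$, so that $w_k\ne0,1$ for $k\ge1$. The standard
relation $\overline{a_f(p)}=\chi(p)a_f(p)$ gives
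$w_1=\chi(p)a_f(p)^2\ge0$, and the same holds for each conjugate of $f$.
Thus $w_1$ is a totally positive algebraic integer. So are $w_4$ and $w_6$,
being nonzero squares in $\mathbf Z[w_1]$. By Siegel's theorem
$M(\zeta^k+\zeta^{-k})\ge-1/2$ for $k=1,4,6$, and (9) gives
$M(b_f)\ge7-11/2>1$. This proves (8).

For the norm we follow an argument of Iwaniec \cite{I}, beginning with the
lattice point count used in \cite{D}. If $z\in\Pi(Y)$, any other point
$\gamma z\in\Pi(Y)$ of its orbit is determined by the bottom row $(c,d)$ of
$\gamma$, where we may take $c>0$. We have $q\mid c$ and $|cz+d|^2<y/Y$.
This allows at most $q^{-1}(yY)^{-1/2}$ values of $c$ and, for each of
them, at most $3(y/Y)^{1/2}$ values of $d$. So an orbit meets $\Pi(Y)$ at
most $1+3/(qY)$ times, and (3) with $Y=1/X$ gives
\[
A_f(X)\ll(1+X/q)\,\langle f,f\rangle .
\]
From the Hecke relation
$a_f(m)a_f(n)=\sum_{r\mid(m,n)}\chi(r)a_f(mn/r^2)$, Cauchy's inequality and
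the divisor bound, we now obtain
\[
A_f(X)^2\ll_\e X^\e\sum_{r\le X}A_f(X^2/r^2)
\ll X^\e\,(X+X^2/q)\,\langle f,f\rangle .
\]
Inserting this in Proposition~1(b) yields
$\langle f,f\rangle\ll_\e q^{(1+\e)/2}\langle f,f\rangle^{1/2}$. Hence
$\langle f,f\rangle\ll_\e q^{1+\e}$, as required. $\Box$

\begin{thebibliography}{MV}

\bibitem[DS]{DS} P.~Deligne and J.-P.~Serre, Formes modulaires de poids 1,
{\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 7} (1974), 507--530.

\bibitem[D]{D} W.~Duke, The dimension of the space of cusp forms of weight
one, {\it Internat. Math. Res. Notices} 1995, no.~2, 99--109;
arXiv:math/9411212.

\bibitem[I]{I} H.~Iwaniec, Small eigenvalues of Laplacian for
$\Gamma_0(N)$, {\it Acta Arith.} {\bf 56} (1990), 65--82.

\bibitem[L]{L} W.-C.~W.~Li, Newforms and functional equations,
{\it Math. Ann.} {\bf 212} (1975), 285--315.

\bibitem[MV]{MV} P.~Michel and A.~Venkatesh, On the dimension of the space
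of cusp forms associated to 2-dimensional complex Galois representations,
{\it Int. Math. Res. Not.} 2002, no.~38, 2021--2027.

\bibitem[M]{M} T.~Miyake, {\it Modular Forms}, Springer, 1989.

\bibitem[Sa]{Sa} P.~Sarnak, Maass cusp forms with integer coefficients, in
{\it A Panorama of Number Theory or the View from Baker's Garden},
Cambridge Univ. Press, 2002, 121--127.

\bibitem[Se]{Se} J.-P.~Serre, Modular forms of weight one and Galois
representations, in {\it Algebraic Number Fields} (A.~Fr\"ohlich, ed.),
Academic Press, 1977, 193--268.

\bibitem[Si]{Si} C.~L.~Siegel, The trace of totally positive and real
algebraic integers, {\it Ann. of Math.} (2) {\bf 46} (1945), 302--312.

\bibitem[T]{T} D.~Trotabas, Modular forms of weight one: Galois
representations and dimension, arXiv:0906.4579.

\bibitem[W]{W} S.~Wong, Automorphic forms on $GL(2)$ and the rank of class
groups, {\it J. Reine Angew. Math.} {\bf 515} (1999), 125--153.

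\end{thebibliography}

\end{document}
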